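\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Relaying at Percolation Speed \\ in Arbitrary Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the time needed to relay one bit between two nodes of an arbitrary network of binary symmetric channels. The strong data processing inequality bounds this time from below by a first-passage percolation time, and on a line this bound is known to be tight up to a constant. We show that if every link can be used in both directions, then the bound is tight up to a factor $N^{o(1)}$ in every network on $N$ nodes, whatever its topology and noise levels. We also construct one-way networks, with five hops and identical links, in which the bound is loose by a factor polynomial in $N$. Consequently, bit flips can be polynomially slower than erasures with the same contraction coefficient, and noisy reverse links can give a polynomial speed-up.
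\end{abstract}

\begin{IEEEkeywords}
Information velocity, relay networks, first-passage percolation, strong data processing inequality
\end{IEEEkeywords}

\section{Introduction}

The information velocity problem asks how fast a bit can travel through noisy relays. On a line of binary symmetric channels (BSCs) with crossover probability $\frac{1-\delta}{2}$, the speed is $\Theta(\delta^2)$ hops per time step \cite{LS}. Up to a constant, this is the speed on a line of erasure channels that deliver each symbol with probability $\delta^2$. In a general network the comparison with erasures still gives a converse, but parallel routes can make the erasure network far faster than any one of its paths. This paper determines when a network of BSCs can keep up.

\subsection{Problem Setup}

A network $G$ is a directed graph on $N$ nodes, without parallel links, in which a decoder $t$ can be reached from an encoder $s$. Each link $e$ is an independent memoryless BSC with crossover probability $\frac{1-\delta_e}{2}$, and we call $\delta_e\in(0,1]$ its \emph{bias}. The network is \emph{two-way} if every link has a reverse link of the same bias.

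The encoder holds a uniform bit $\Theta$. In each time step, every node sends one bit on each outgoing link. These bits may differ between links, and may depend on everything the node received in earlier steps. We write $n^*(G)$ for the least number of steps after which $t$ can estimate $\Theta$ with error probability at most $\frac13$. Randomized protocols are allowed, since their coins can be fixed afterwards.

Give the links independent geometric passage times $\omega_e\in\{1,2,\dotsc\}$ with success probabilities $\delta_e^2$. Let $T$ be the least total passage time of a path from $s$ to $t$, and define the \emph{percolation time}
\begin{equation}
\tau(G)=\min\big\{n:\ \PP(T\le n)\ge \tfrac1{13}\big\}.
\end{equation}
The information percolation bound \cite{ES}, \cite[Thm.~5]{PW}, applied to the time-expanded network, says that $t$ has at most $\PP(T\le n)$ bits of information about $\Theta$ after $n$ steps. By Fano's inequality, error probability $\frac13$ requires more than $\frac1{13}$ bits. Hence,
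\begin{equation}
n^*(G)\ge\tau(G). \label{eq:converse}
\end{equation}
If each link is replaced by an erasure channel with delivery probability $\delta_e^2$, then the optimal time lies between $\tau(G)$ and $6\tau(G)$. For the upper bound, each node sends ones from the moment it knows that $\Theta=1$.

As an example, join $s$ and $t$ by $\delta^{-4}$ disjoint two-hop paths of bias $\delta$. Then $\tau=2$, although a single path needs order $\delta^{-2}$ steps. A protocol that approaches \eqref{eq:converse} must therefore use relays that learn almost nothing about $\Theta$.

\subsection{Contributions and Related Work}

{\bf Contributions.} Our main result is that every two-way network satisfies $n^*\le N^{o(1)}\tau$ (Theorem \ref{thm:two}). This characterizes the relaying time up to a subpolynomial factor, with no assumptions on degrees, distances, or biases. We then show that the two-way assumption cannot be dropped: There are one-way networks of identical BSCs with $\tau=5$ and $n^*\ge N^{\Omega(1)}$ (Theorem \ref{thm:one}). Both results carry over to the information velocity of long chains of networks (Corollaries \ref{cor:two} and \ref{cor:one}).

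{\bf Related work.} Positive velocity on the line follows from the work of Rajagopalan and Schulman \cite{RS}; see also \cite{HPS}. Ling and Scarlett \cite{LS} gave a simple protocol and found the high-noise and low-noise scaling laws. Scarlett \cite{Sca} recently gave a multi-letter formula for the velocity of any discrete memoryless channel, and showed that the velocity of the BSC is strictly below $\delta^2$ for $0<\delta<1$. Erasure and Gaussian lines are studied in \cite{DPK,CW,DKPK}.

Beyond the line, the simulation theorem of \cite{RS} compares a noisy network with a noiseless one. It spends at least order $\delta^{-2}$ steps per hop, and so does not capture the speed-up from parallel routes. The max-flow results of \cite{LS2} concern error exponents as time grows in a fixed network. Percolation gives the reconstruction threshold on trees \cite{EKPS}, and gives it up to a constant factor in $\delta^2$ on random layered graphs \cite{MMP}. Noisy rumor spreading in complete graphs is treated in \cite{FHK}. We are not aware of an earlier achievability result that approaches \eqref{eq:converse} for general topologies, or of an unbounded gap for networks of BSCs.

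Several of our tools are borrowed. Controlling a second moment through the overlap of two random paths is the method of \cite{BPP,AMMSS}. We use sparse covers \cite{AP}, heavy paths \cite{ST}, and expander decomposition \cite{KVV}. The choice of a shortest interval containing too many paths resembles a device from extremal graph theory \cite{CJL}. Reversing communication inside expanders appears in gossip algorithms \cite{CHKM}, and our reduction to a bounded number of steps is in the spirit of low-step emulators \cite{HHLRS}. The one-way construction uses a Nisan--Wigderson design \cite{NW}.

\section{The Two-Way Protocol and its Guarantees}\label{sec:two}

\subsection{Main Result}

\begin{theorem}\label{thm:two}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that every two-way network $G$ on $N$ nodes satisfies
\begin{equation}
\tau(G)\le n^*(G)\le C_\epsilon N^{\epsilon}\,\tau(G).
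\end{equation}
The upper bound is attained with error probability at most $\frac1{48}$.
\end{theorem}

The idea is as follows. Relays can strengthen weak estimates of $\Theta$ by adding them. This can fail when many paths join the same two nodes, since the noise at the first node is then counted many times at the second. In a two-way network, we show that such an excess of paths lets signals pass back and forth until they are fully mixed. The region then acts as a single node. After boundedly many rounds of merging, either $s$ and $t$ have been merged, or too few paths remain between them for percolation to succeed.

{\bf Conventions.} Fix $\epsilon\in(0,1)$, and write $K=N^\epsilon$ and $\tau=\tau(G)$. By adding isolated nodes, we may assume that $N$ is large in terms of $\epsilon$. Implied constants depend only on $\epsilon$, and $\tO(\cdot)$ hides factors $(\log N)^{\calO(1)}$. A quantity is \emph{negligible} if it is $N^{-\omega(1)}$, and $\nu$ denotes a negligible quantity that may change between uses. Our constructions are nested to a depth depending only on $\epsilon$, so these conventions are preserved throughout. We will prove that $n^*=\tO(K^5\tau)$, which gives the theorem after rescaling $\epsilon$.

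\subsection{Building Blocks}

A \emph{circuit} is a directed acyclic graph with positive arc weights, in which each vertex is located at a node of the network. Each arc is either \emph{exact} or \emph{noisy}. A noisy arc $a$ runs along a link $e(a)$ and has a parameter $\kappa_a\ge N^{-3}$. The weight of a path is the product of its arc weights.

A \emph{pool} is a set of nodes, called its members, together with a circuit of size $N^{\calO(1)}$ that has an input vertex and an output vertex at each member. For a set $S$ of noisy arcs, let $W(x,y;S)$ be the total weight of the paths from the input at $x$ to the output at $y$ that contain $S$. We require that every path has $\tO(1)$ noisy arcs, and that for all members $x,y$ and all $S$,
\begin{equation}
W(x,y;\emptyset)\ge1-\nu,\quad W(x,y;S)\le(1+\nu)\prod_{a\in S}\kappa_a. \label{eq:pool}
\end{equation}

To \emph{serve} a noisy arc $a$ is to allot it $\lceil K\kappa_a/\delta_{e(a)}^2\rceil$ uses of its link. To serve the exact arcs leaving a vertex is to deliver one common $b$-bit string to their heads with negligible error probability. This takes no time within a node, and $b=\tO(1)$ is specified below. A \emph{system with running time $\theta$} is a collection of $N^{\calO(1)}$ pools, with a schedule of at most $\theta$ steps that serves all of their arcs. Each arc must be served after all arcs entering its tail. We always take $\theta\ge1$.

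\begin{lemma}\label{lem:send}
Choose one member of each pool in a system with running time $\theta$. In $\theta$ steps, every chosen member can send a bit to all members of its pool, with negligible error probability.
\end{lemma}

\begin{proof}
Fix a pool and its chosen member $x$, and write the bit as $\Theta\in\{\pm1\}$. Discard the vertices that cannot be reached from the input at $x$. For a vertex $v$, draw a path from this input to $v$ with probability proportional to its weight, and let $P_v(S)$ be the probability that it contains $S$. Put $q_a=\sqrt K\kappa_a$, and define
\begin{equation}
A_v=\sum_S\frac{P_v(S)^2}{\prod_{a\in S}q_a}
=1+\sum_{a}P_v(a)^2\,\frac{A_{{\rm tail}(a)}}{q_a}, \label{eq:A}
\end{equation}
where both sums involve only noisy arcs. The second form follows by grouping nonempty sets $S$ by their last arc $a$, since then $P_v(S)=P_v(a)P_{{\rm tail}(a)}(S\setminus\{a\})$.

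Each vertex $v$ computes a real number $U_v$. The input at $x$ takes $\Theta$. Every other vertex averages the numbers received on its incoming arcs $a$, with weights $P_v(a)$. A vertex $u$ clips its number to $[-M_u,M_u]$, where $M_u=2\sqrt{A_u}\log N$, and sends it as follows:
\begin{itemize}
\item On exact arcs, it sends the number to precision $N^{-\log N}$. If paths have at most $B$ noisy arcs, then $A_u\le(1+N^3)^B$, so $b=\calO(B\log N+\log^2N)$ bits suffice. Our bounds on $B$ never depend on $b$, so a single $b=\tO(1)$ works for all of our circuits.
\item On a noisy arc $a$, it sends independent $\pm1$ symbols whose mean is the number divided by $M_u$. The receiver multiplies their average by $M_u/\delta_{e(a)}$.
\end{itemize}
Given all earlier arcs, the error $\xi_a$ added on a noisy arc has mean zero. By Hoeffding's lemma, it is sub-Gaussian with variance proxy $M_u^2/(K\kappa_a)\le A_u/q_a$. Until a number is altered by clipping or an exact delivery fails, we have
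\begin{equation}
U_v=\Theta+\sum_aP_v(a)\xi_a\pm\nu .
\end{equation}
By \eqref{eq:A}, this martingale sum has variance proxy $A_v-1$. A union bound therefore shows that clipping has negligible probability. At an output $y$, \eqref{eq:pool} gives $P_y(S)\le2\prod_{a\in S}\kappa_a$, and so
\begin{equation}
A_y-1\le2\sum_{S\ne\emptyset}\frac{P_y(S)}{K^{|S|/2}}\le2\big((1+K^{-1/2})^B-1\big).
\end{equation}
This is $\tO(K^{-1/2})$, so the sign of $U_y$ is wrong with negligible probability.
\end{proof}

A \emph{stock} is a collection of $\tO(1)$ systems. Its incidence graph joins each pool to each of its members by an edge of length $\theta/2$, where $\theta$ is the running time of the pool's system. We write $d(x,y)$ for the resulting distance between nodes. The next lemma combines nearby pools into a single pool.

\begin{lemma}\label{lem:cluster}
For any stock and any $\theta\ge1$, there are $\calO(\log N)$ partitions of the nodes into clusters such that:
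\begin{itemize}
\item Every set of diameter at most $\theta$ lies in a cluster of some partition.
\item Every cluster has diameter $\calO(\theta\log N)$.
\item The clusters of each partition form a system with running time $\tO(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the sparse cover construction of \cite{AP} on the $N$ balls of radius $\theta$ around the nodes in the incidence graph. Start with one ball. Replace the current set of balls by all available balls meeting it, for as long as this more than doubles their number. Output the union, which is connected with radius $\calO(\theta\log N)$, and set aside the other balls meeting it. Continuing with the remaining balls gives disjoint sets covering at least half of the balls. Repeat on those set aside. This gives $\calO(\log N)$ families of disjoint sets, which we restrict to nodes and complete to partitions by adding singletons.

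For each set, take a spanning tree of depth $\calO(\theta\log N)$ rooted at a node. Each pool in this tree has a parent node and some child nodes. Call a child with the most descendant nodes \emph{heavy}, and the others \emph{light}. The path from any node to the root passes through at most $\log_2N$ light children.

The new circuit has a vertex $\bar v$ for each node $v$, fed by the input at $v$. For a pool with parent $u$ and heavy child $v$, add an exact arc from $\bar v$ to $\bar u$. Also add one copy of the pool's circuit. The vertices of the light children feed their inputs in this copy, and its output at $u$ feeds $\bar u$. Finally, join the root's vertex to every new output. All new arcs are exact and have weight one. The paths from a given input to a given output cross a fixed sequence of at most $\log_2N$ copies. Hence they have $\tO(1)$ noisy arcs, and \eqref{eq:pool} follows by multiplication.

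To serve these circuits, run the systems of the stock repeatedly, interleaving them in time. Within one partition, each old pool lies in at most one tree. It uses one run to serve its copy, and $b$ runs of Lemma \ref{lem:send} to serve the arc from its heavy child. It later uses $b$ more runs to pass the root's string to its children. The delay at each pool is thus $\tO(1)$ times its running time, and the total is $\tO(\theta)$.
\end{proof}

We now turn to the creation of new pools. A \emph{pattern} of length $L=\calO(1)$ and scale $\theta$ consists of numbers $\lambda_1,\dotsc,\lambda_L\in[N^{-3},1]$ and partitions $\calC_0,\dotsc,\calC_L$ of the nodes, each a system with running time $\tO(\theta)$. A \emph{chain} for the pattern is a sequence of links $e_1,\dotsc,e_L$ such that:
\begin{itemize}
\item $K^5\lambda_k/\delta_{e_k}^2\le\theta$ for each $k$.
\item For $k<L$, the head of $e_k$ and the tail of $e_{k+1}$ lie in the same cluster of $\calC_k$.
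\end{itemize}

A set $F$ of chains defines a layered multigraph $\Gamma(F)$. Its vertices in layer $k$, called \emph{cells}, are the clusters of $\calC_k$ visited by chains in $F$. Each link that occurs in position $k$ gives one edge, from the cell of its tail in layer $k-1$ to the cell of its head in layer $k$. Define
\begin{equation}
\rho(i,j)=\prod_{k=i+1}^j\frac1{K\lambda_k}.
\end{equation}
An interval $[i,j]$ with $i<j$ is \emph{$J$-dense} for $F$ if some cell in layer $i$ and some cell in layer $j$ are joined by at least $\rho(i,j)/J$ directed paths of $\Gamma(F)$. We call $F$ \emph{$J$-thin} if it has no such interval.

The following lemma is the only place where we use reverse links.

\begin{lemma}\label{lem:split}
Let $1\le J\le K^3$. Any set $F$ of chains for a pattern of scale $\theta$ can be split into $\tO(1)$ parts, each of which is $J$-thin or \emph{pooled}. A pooled part has an interval $[i,j]$ that is $J$-dense for $F$, and a system with running time $\tO(\theta)$, such that:
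\begin{enumerate}
\item[(a)] For each chain in the part, some pool contains both the tail of $e_{i+1}$ and the head of $e_j$.
\item[(b)] For each $i<k<j$, the number of pools is at most $\tO(1/J)$ times the number of cells in layer $k$ of $\Gamma(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find one such part containing a fraction $1/\tO(1)$ of $F$. Since $|F|\le N^{2L}$, repeating this $\tO(1)$ times exhausts $F$.

{\bf Step 1 (Regular degrees).} Let $f(v)$ and $f(e)$ count the chains of $F$ through a cell $v$ and an edge $e$. By the pigeonhole principle, there are numbers $\alpha_k,\beta_k$ and a set $F_1\subseteq F$ of size at least $|F|/\Lambda_1$, where $\Lambda_1=\tO(1)$, with the following property. In $\Gamma(F_1)$, the cells in layer $k$ have $f\in[\alpha_k,2\alpha_k)$, and the edges entering layer $k$ have $f\in[\beta_k,2\beta_k)$. In particular, out-degrees in layer $k-1$ of $\Gamma(F_1)$ are at most $\Delta_k=2\alpha_{k-1}/\beta_k$.

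If $F_1$ is $J$-thin, we are done. Otherwise, let $[i,j]$ be a shortest $J$-dense interval for $F_1$. For $i<k<j$, the interval $[k,j]$ is not dense, so there are at most $\Delta_{i+1}\cdots\Delta_k\,\rho(k,j)/J$ paths between a cell in layer $i$ and a cell in layer $j$. Since $[i,j]$ is dense, we deduce that
\begin{equation}
\Delta_{i+1}\cdots\Delta_k\ge
\begin{cases}\rho(i,k)&i<k<j,\\ \rho(i,j)/J&k=j.\end{cases} \label{eq:deg}
\end{equation}

{\bf Step 2 (Expanders).} We now delete chains from $F_1$. Let $g(v)$ and $g(e)$ count the surviving chains. Consider the undirected graph on layers $i,\dotsc,j$ with edge weights $g(e)$, omitting cells and edges of weight zero. The volume of a set of cells is the sum of their weighted degrees. Put $\phi=1/(8L\log_2(2L|F|))$, and apply the following rules until neither applies:
\begin{itemize}
\item If a cell has $g(v)<f(v)/(4(L+1)\Lambda_1)$, delete the chains through it.
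\item If a set $X$ within a component has at most half of its volume, and has boundary weight below $\phi\,{\rm vol}(X)$, delete the chains using its boundary edges.
\end{itemize}
The first rule deletes at most $|F|/(4\Lambda_1)\le|F_1|/4$ chains. Whenever a cell lies in $X$, the volume of its component halves, so this happens at most $\log_2(2L|F|)$ times. The initial volume is at most $2L|F_1|$, so the second rule also deletes at most $|F_1|/4$ chains. The survivors form our part. We will make one pool from each component.

{\bf Step 3 (Passes).} A \emph{forward pass} is the random walk from layer $i$ to layer $j$ that leaves a cell $u$ along an outgoing edge $e$ with probability $g(e)/g(u)$. For an edge entering layer $k$, this probability is at most $\Lambda/\Delta_k$, where $\Lambda=16(L+1)\Lambda_1$. Give such an edge the parameter $\kappa_e=2\Lambda^LK^4\lambda_k$, and write $\lambda_e=\lambda_k$.

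Fix a starting cell and a nonempty set $S$ of edges, the last of which enters layer $k$. The gaps before and between these edges are proper subintervals of $[i,j]$, so none is dense. Hence, at most $\rho(i,k)\prod_{e\in S}K\lambda_e$ paths from the starting cell to layer $k$ contain $S$. By \eqref{eq:deg}, each has probability at most $\Lambda^LJ/\rho(i,k)$. Thus, from every starting cell,
\begin{equation}
\PP(\text{the pass contains }S)\le\prod_{e\in S}\frac{\kappa_e}{2}. \label{eq:pass}
\end{equation}
A \emph{backward pass} from layer $j$ to layer $i$ is defined symmetrically. It also satisfies \eqref{eq:pass}, by the same argument with in-degrees.

For $i<k<j$, fewer than $\rho(i,k)/J$ paths lead from the starting cell to a given cell in layer $k$. By \eqref{eq:deg}, a forward pass visits that cell with probability at most $\Lambda^L/J$. Every component therefore has at least $J/\Lambda^L$ cells in layer $k$, which proves (b).

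{\bf Step 4 (Mixing).} Fix a component, and let $\pi(v)$ be $g(v)$ divided by the number of chains in it. This is a probability distribution on each layer, with $\pi(v)\ge N^{-2L}$. Under $\pi$, the forward and backward passes are time reversals of each other.

Let $X_i,\dotsc,X_j$ be a forward pass started from $\pi$. Given a mean-zero function $\psi_i$ on layer $i$, set $\psi_{k+1}(v)=\EE[\psi_k(X_k)\mid X_{k+1}=v]$. With norms taken in $L^2(\pi)$,
\begin{align}
\|\psi_i\|^2-\|\psi_j\|^2&=\sum_{k=i}^{j-1}\EE\big(\psi_k(X_k)-\psi_{k+1}(X_{k+1})\big)^2\nonumber\\
&\ge\tfrac12\phi^2\|\psi_i\|^2 .
\end{align}
The last step is Cheeger's inequality, since the sum is the Dirichlet form of a graph with conductance at least $\phi$. A \emph{round trip}, consisting of a forward pass and a backward pass, therefore has nonnegative spectrum and spectral gap at least $\phi^2/2$. After $h=\lceil\phi^{-2}\log^2N\rceil$ round trips from any cell, the probability of being at $v$ is $(1\pm\nu)\pi(v)$.

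{\bf Step 5 (The circuit).} Unroll one backward pass, then $h$ stretches of $h$ round trips each, and then one forward pass. Each edge traversal becomes a noisy arc with parameter $\kappa_e$, weighted by its transition probability. Backward passes use the reverse links. A cell in layer $j$ enters before the first pass and exits after the last. A cell in layer $i$ enters after the first pass and exits before the last. Exiting at a cell $Y$ has weight $1/\pi(Y)$.

By Step 4, the total weight from any entry $X$ to any exit $Y$ is $1\pm\nu$. To bound the weight of the walks containing $S$, we consider two cases:
\begin{itemize}
\item {\bf Case 1 ($|S|\ge h$).} Applying \eqref{eq:pass} to successive passes bounds the weight by $N^{2L}2^{-h}\prod_{a\in S}\kappa_a\le\prod_{a\in S}\kappa_a$.
\item {\bf Case 2 ($|S|<h$).} Some stretch contains no arc of $S$. Let $S_1$ and $S_2$ be the arcs before and after it. Mixing in this stretch, followed by time reversal, bounds the weight by $(1+\nu)\PP_X(S_1)\PP^{\rm rev}_Y(S_2)$. Here the two probabilities refer to the walk from $X$ and the reversed walk from $Y$, and \eqref{eq:pass} applies to both.
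\end{itemize}
This proves \eqref{eq:pool} at the level of cells.

Now replace each occurrence of a cell by a fresh copy of its cluster's circuit. Attach each arriving arc to the input at its endpoint, and each departing arc to the output at its endpoint. The members of the new pool are the nodes in the component's cells in layers $i$ and $j$, which gives (a). Each member enters and exits through one such cell containing it. A walk visits $\tO(1)$ copies, so \eqref{eq:pool} follows by multiplication, and paths have $\tO(1)$ noisy arcs.

All components can be served together, since they share no cells or edges. Each step of a pass needs one run of a system $\calC_k$ and $\lceil K\kappa_e/\delta_e^2\rceil=\tO(\theta)$ uses of each link involved. There are $\tO(1)$ steps.
\end{proof}

\subsection{The Full Protocol and its Analysis}

Here we prove Theorem \ref{thm:two}. We will build a stock in which $d(s,t)=\tO(K^5\tau)$. The protocol then applies Lemma \ref{lem:cluster} to put $s$ and $t$ in one pool, and Lemma \ref{lem:send} to send $\Theta$. The stock is deterministic. The random passage times are used only to show that $d(s,t)$ is small.

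A \emph{jump} is a pair $(e,\lambda)$, where $e$ is a link and $\lambda\in[N^{-3},1]$ is a power of two. It is \emph{open} if $\lambda=1$ or $\omega_e\delta_e^2\le\lambda$, which has probability at most $\lambda$. Its duration is $K^5\lceil\lambda/\delta_e^2+\tau/N\rceil$. A \emph{transfer} is a move from any node $x$ to any node $y$, with duration $d(x,y)$. A \emph{route} is a walk consisting of transfers and of open jumps on distinct links.

With probability at least $\frac1{13}-\frac1N$, we have $T\le\tau$ and $\omega_e\delta_e^2>N^{-3}$ for all $e$. In this event, give each link on a fastest path the least $\lambda$ that makes it open. Then $\lambda/\delta_e^2\le2\omega_e$. Since the path has at most $\min\{N,\tau\}$ links, we obtain a route from $s$ to $t$ of duration at most $4K^5\tau$.

All routes below have duration $\tO(K^5\tau)$, and all jumps have duration at least $\tau/N$. We therefore need only $\calO(\log N)$ scales, which we take to be powers of two.

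\begin{lemma}\label{lem:reduce}
Given a stock and $L=\calO(1)$, we can enlarge the stock and specify $\tO(1)$ sets of chains, each $K^3$-thin, such that the following holds. Any route from $z$ to $z'$ with at most $L$ jumps and duration $\sigma=\tO(K^5\tau)$ can be replaced by a route from $z$ to $z'$ of duration $\tO(\sigma)$ that uses a subsequence of its jumps. If any jumps remain, they form a chain in one of the specified sets, of scale $\tO(\sigma)$, whose first cell contains $z$ and whose last cell contains $z'$.
\end{lemma}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. For each scale $\theta$, form all patterns of length $L$ from the partitions of Lemma \ref{lem:cluster} and the possible values of $\lambda$. There are $\tO(1)$ patterns. Apply Lemma \ref{lem:split} with $J=K^3$ to the set of all chains of each pattern. Record the thin parts, and add the systems of the pooled parts to the stock.

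Consider a route with exactly $L$ jumps, and take $\theta\in[\sigma,2\sigma)$. After merging consecutive transfers, each transfer has both ends in a cluster of some partition. The jumps thus form a chain for one of the patterns, with $z$ and $z'$ in its end cells. If this chain is in a thin part, we are done. Otherwise, (a) lets us replace $e_{i+1},\dotsc,e_j$ by one transfer of duration $\tO(\theta)$. Routes with fewer than $L$ jumps are handled by the induction hypothesis, applied to the enlarged stock.
\end{proof}

We cannot apply this lemma to the whole route, which may have up to $N$ jumps. Instead, we cut the route at a shrinking set of nodes. For a deterministic set $Z$ containing $s$ and $t$, let $\mathsf H(Z,L)$ be the following statement: For some stock, with probability at least $\frac1{13}-o(1)$, there is a route from $s$ to $t$ of duration $\tO(K^5\tau)$ that splits into \emph{blocks}, each having at most $L$ jumps and both ends in $Z$. We have shown $\mathsf H(Z,1)$ for the set $Z$ of all nodes.

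\begin{lemma}\label{lem:level}
Let $w=\lceil3/\epsilon\rceil$ and $L=\calO(1)$. If $\mathsf H(Z,L)$ holds, then so does $\mathsf H(Z',2wL)$, for a set $Z'$ consisting of $s$, $t$, and at most $|Z|/\sqrt K$ other nodes.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:reduce} to every block. Divide the blocks that still have jumps into consecutive \emph{groups} of $w$, leaving fewer than $w$ at the end. Each group includes the transfers between its blocks. We will choose $Z'$ so that a group of original duration $\sigma$ comes within distance $\tO(\sigma)$ of $Z'$. Inserting one detour to $Z'$ in each group then proves the lemma.

Consider a group whose blocks are chains in the thin sets $F_1,\dotsc,F_w$. Choose a scale $\theta=\tO(\sigma)$ that is at least its new duration and the scales of these sets. At each junction between two of its blocks, consider four nodes: the head of the preceding jump, the two block ends in $Z$, and the tail of the following jump. They form a set of diameter at most $\theta$. Hence, they lie in one cluster of a partition from Lemma \ref{lem:cluster}, applied to the current stock.

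Call a cluster \emph{crowded} if it has at least $K$ nodes of $Z$. Put one node of every crowded cluster, over all scales and partitions, into $Z'$. This adds $\tO(|Z|/K)$ nodes, and handles every group with a crowded junction.

For the other groups, concatenate the patterns of $F_1,\dotsc,F_w$, replacing the two end partitions at each junction by the partition just chosen. Let $F$ consist of all concatenations of chains from $F_1,\dotsc,F_w$ with the following property. At each junction, one uncrowded cluster contains the two adjacent link endpoints, and also contains a node of $Z$ from each of the two old end cells. The jumps of the group form a chain in $F$. There are $\tO(1)$ possible sets $F$, and all are deterministic.

We claim that every $K$-dense interval for $F$ has a junction layer in its interior. Otherwise, the interval $[i,j]$ lies within a single block, and its paths are paths in some $\Gamma(F_r)$. A junction cell has fewer than $K$ nodes of $Z$, and the old end cells are disjoint. Its edges on either side therefore meet fewer than $K$ old end cells. Since $F_r$ is $K^3$-thin, any two cells in layers $i$ and $j$ are joined by fewer than $K^2\rho(i,j)/K^3$ paths. This proves the claim.

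Apply Lemma \ref{lem:split} with $J=K$ to each $F$, and consider the two kinds of parts:
\begin{itemize}
\item A thin part whose pattern has length $\ell\ge w$ has at most $N^2\rho(0,\ell)$ chains. A chain on distinct links is open with probability at most $\prod_k\lambda_k$. The probability that any group lies in a thin part is thus at most $\tO(N^2K^{-w})=o(1)$.
\item For a pooled part, add its system to the stock and put one member of each pool into $Z'$. By (a), each group in this part comes within distance $\tO(\theta)$ of $Z'$. A junction layer has at most $|Z|$ cells, so the claim and (b) show that we add $\tO(|Z|/K)$ nodes.
\end{itemize}
In total we have added $\tO(|Z|/K)\le|Z|/\sqrt K$ nodes.
\end{proof}

After $r$ applications of Lemma \ref{lem:level}, we have $|Z|\le4+NK^{-r/2}$. This is at most $5<\sqrt K$ when $r=\lceil2/\epsilon\rceil$, so one more application gives $\mathsf H(\{s,t\},L)$ with $L=\calO(1)$. Some block of the resulting route runs from $s$ to $t$, and we apply Lemma \ref{lem:reduce} to it.

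If any jumps remain, then they form an open chain from the cell of $s$ to the cell of $t$ in one of $\tO(1)$ sets that are $K^3$-thin. A set whose pattern has length $\ell$ has fewer than $\rho(0,\ell)/K^3$ such chains, so this event has probability $\tO(K^{-3})=o(1)$. With positive probability, therefore, no jumps remain and the block consists of transfers. Since $d(s,t)$ is deterministic, it follows that $d(s,t)=\tO(K^5\tau)$. This proves Theorem \ref{thm:two}.

\subsection{Variations and Discussion}

{\bf Information velocity.} Let $G^m$ consist of $m$ copies of $G$, with the decoder of each identified with the encoder of the next. Define
\begin{equation}
v(G)=\liminf_{m\to\infty}\frac m{n^*(G^m)}.
\end{equation}
For a single directed link, this is the usual information velocity.

\begin{cor}\label{cor:two}
Every two-way network $G$ on $N$ nodes satisfies $N^{-o(1)}/\EE[T]\le v(G)\le1/\EE[T]$.
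\end{cor}

\begin{proof}
The upper bound follows from \eqref{eq:converse} and the law of large numbers. For the lower bound, use Theorem \ref{thm:two} in each copy, adding a fresh shared random bit to the message at both ends. Each copy then acts as a BSC with crossover probability at most $\frac1{48}$. One bit can be relayed over $m$ such channels in $\calO(m)$ rounds with error probability at most $\frac1{12}$ \cite[Thm.~1]{LS}. Finally, $\EE[T]\ge\frac{12}{13}\tau$.
\end{proof}

{\bf Computation.} The percolation time can be estimated by sampling passage times and computing shortest paths. Thus, the optimal relaying time of a two-way network can be approximated within $N^{o(1)}$ in randomized polynomial time. We have not tried to make the protocol itself practical, and $C_\epsilon$ grows rapidly as $\epsilon\to0$.

\section{One-Way Networks}\label{sec:one}

\subsection{Construction and Main Result}

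Let $\ell$ be a large multiple of $120$, and give every link the bias $\delta=2^{-\ell/2}$. By the Gilbert--Varshamov bound, there is a binary code of length $\ell$ with $M=2^{\ell/10}$ codewords and minimum distance at least $\ell/4$. A \emph{type} is a pair $x=(x^0,x^1)$ of $\ell$-bit strings. For $c\in\{0,1\}^\ell$, let $x_c$ be the string whose $k$-th bit is $x^{c_k}_k$, and let $\bar c$ be the complement of $c$. For each $c$, the map $x\mapsto(x_c,x_{\bar c})$ is a bijection.

The network $G_\ell$ has four layers of relays:
\begin{itemize}
\item Layers 1 and 4 each have a node $(c,y)$ for every codeword $c$ and every $y\in\{0,1\}^\ell$. There are links from $s$ to all of layer 1, and from all of layer 4 to $t$.
\item Layers 2 and 3 consist of disjoint \emph{bridges}. A bridge is a node in layer 2, a node in layer 3, and a link from the first to the second. There are $R=\ell\,2^{3\ell}/M$ bridges of each type.
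\item For every codeword $c$, a bridge of type $x$ has a link from $(c,x_c)$ in layer 1 and a link to $(c,x_{\bar c})$ in layer 4.
\end{itemize}
The number of nodes satisfies $N\le2^{5\ell}$.

\begin{theorem}\label{thm:one}
In $G_\ell$, we have $\PP(T=5)\to1$ as $\ell\to\infty$. However, the least error probability attainable in $\delta^{-1/60}$ steps tends to $\frac12$. In particular, $\tau(G_\ell)=5$ and $n^*(G_\ell)>N^{1/600}$ for large $\ell$.
\end{theorem}

Intuitively, each bridge has $M$ inputs and $M$ receivers, and each receiver benefits from a different input. Under erasures, at most one input typically carries $\Theta$, so there is no conflict. Under bit flips, all inputs are equally informative, and the bridge must divide its single link among them. Forwarding their parity does not help, because of the noise on the incoming links.

\subsection{Analysis of the Network}

{\bf Percolation time.} Call a link \emph{fast} if $\omega_e=1$. For a given codeword $c$, the probability that there are both a fast link from $s$ to some $(c,y)$ and a fast link from some $(c,y')$ to $t$ is at least $(1-1/e)^2>\frac13$. These events are independent, so with probability $1-o(1)$ they hold for at least $M/4$ codewords. Choose such a pair $(y,y')$ at random for each of these codewords. The corresponding types are independent and uniform, and so are distinct except with probability $M^24^{-\ell}$. Each type offers $R$ disjoint three-link paths joining its pair. The probability that none of these paths is entirely fast is at most $(1-2^{-3\ell})^{RM/4}\le e^{-\ell/4}$.

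{\bf A contraction bound.} Fix a deterministic protocol with $n=2^{\ell/120}$ steps. Since the network is acyclic, we may treat the $n$ uses of a link as a single channel. Its likelihood ratios are at most $e^\gamma$, where $\gamma=n\ln\frac{1+\delta}{1-\delta}$. Put
\begin{equation}
q=(e^{2\gamma}-1)^2=\calO(n^22^{-\ell}).
\end{equation}
We measure information in nats. If a channel $V$ has likelihood ratios at most $e^{2\gamma}$, then $|PV(y)-P'V(y)|\le\sqrt q\,{\rm TV}(P,P')\,P'V(y)$. Bounding divergence by $\chi^2$-divergence and using Pinsker's inequality gives, as in \cite{DJW},
\begin{equation}
D(PV\|P'V)\le q\min\{1,D(P\|P')\}. \label{eq:contract}
\end{equation}
Averaging gives the same inequality for mutual information.

Let $D(Y)$ denote the divergence of the law of $Y$ under $\Theta=1$ from its law under $\Theta=0$. All mutual informations below are computed under $\Theta=1$. Write $\xi_i$ for the sequence received by node $i$ in layer 1, $\xi$ for all of these sequences, and $\xi_{-i}$ for all but $\xi_i$. They are independent under either hypothesis. Write $Z_A$ for the output of the link inside bridge $A$, and $Y_t$ for everything received by $t$.

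{\bf The last two hops.} Suppose that a link has input $X$ and output $Y$, and that its noise is independent of $(B,X)$. The chain rule and \eqref{eq:contract} give
\begin{equation}
D(B,Y)\le(1-q)D(B)+qD(B,X).
\end{equation}
Apply this to the links entering $t$, and then to the links entering layer 4. Each time, replace $X$ by everything received at its sender. We obtain
\begin{equation}
D(Y_t)\le\EE\big[D(Z_\calS)\big], \label{eq:peel}
\end{equation}
where each link in the last two hops is \emph{kept} independently with probability $q$, and $\calS$ is the set of bridges joined to $t$ by kept links.

Consider a node $(c,y)$ in layer 4. All of its bridges have $x_{\bar c}=y$. For a codeword $c'\ne c$, this fixes at least $\ell/4$ bits of $x_{c'}$. The nodes $(c',x_{c'})$ with $c'\ne c$ that feed these bridges thus number at most $M2^{3\ell/4}$. Let $H$ be the union of these sets over the nodes of layer 4 whose link to $t$ is kept. Then
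\begin{equation}
\EE|H|\le qM^22^{7\ell/4}. \label{eq:H}
\end{equation}

Each bridge in $\calS$ has at most one in-neighbor outside $H$. For $i\notin H$, let $\calS_i$ be the set of bridges in $\calS$ fed by $i$. Given $\xi_H$ and $\Theta$, the variables $Z_{\calS_i}$ are independent. The remaining bridges in $\calS$ are independent of these, with a conditional law that does not depend on $\Theta$. Since $D(\xi_i)\le q$, we have
\begin{equation}
D(Z_\calS)\le q|H|+\sum_{i\notin H}D(Z_{\calS_i}\mid\xi_H), \label{eq:groups}
\end{equation}
where conditional divergences are averaged under $\Theta=1$.

{\bf The first hop.} Fix $\xi_H$. The likelihood ratio of $\xi_i$, for $\Theta=0$ against $\Theta=1$, lies in $[e^{-\gamma},e^\gamma]$. Let $r$ be its conditional mean given $Z_{\calS_i}$ under $\Theta=1$. The divergence of $Z_{\calS_i}$ equals $\EE[r-1-\ln r]$, which is at most $e^\gamma\EE(r-1)^2$. Moreover, $|r-1|$ is at most $e^\gamma-e^{-\gamma}$ times the total variation distance between the posterior and prior of $\xi_i$. Pinsker's inequality now gives
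\begin{align}
D(Z_{\calS_i}\mid\xi_H)&\le q\,I(\xi_i;Z_{\calS_i}\mid\xi_H)\nonumber\\
&\le q\sum_{A\in\calS_i}I_{A,i}, \label{eq:first}
\end{align}
where $I_{A,i}=I(\xi_i;Z_A\mid\xi_{-i})$. The second step holds because these bridge outputs are independent given $(\xi_i,\xi_H)$, and all of their other in-neighbors lie in $H$.

{\bf The conflict at a bridge.} We claim that every bridge $A$ satisfies
\begin{equation}
\sum_iI_{A,i}\le\frac{q^2}{1-q}, \label{eq:conflict}
\end{equation}
where the sum is over its $M$ in-neighbors. Percolation alone would allow each of the $M$ terms to be of order $q^2$.

Let $Y_i$ be the sequence that the bridge receives from $i$. By Bayes' rule, the \emph{reverse} channel from $Y_i$ to $\xi_i$ has likelihood ratios at most $e^{2\gamma}$. Given $\xi_{-i}$, we have the Markov chain $Z_A\to Y_i\to\xi_i$. Hence, by \eqref{eq:contract},
\begin{equation}
I_{A,i}\le q\,I(Y_i;Z_A\mid\xi_{-i})=q\,I_{A,i}+q\,I(Y_i;Z_A\mid\xi).
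\end{equation}
The sequences $Y_i$ are independent given $\xi$, so
\begin{equation}
\sum_iI(Y_i;Z_A\mid\xi)\le I\big((Y_i)_i;Z_A\mid\xi\big)\le q,
\end{equation}
where we applied \eqref{eq:contract} to the link inside the bridge. This proves \eqref{eq:conflict}.

{\bf Combining the bounds.} For a bridge $A$ of type $x$ and $i=(c,x_c)$, the term $I_{A,i}$ occurs in \eqref{eq:first} only if both links from $A$ through $(c,x_{\bar c})$ to $t$ are kept. This has probability $q^2$. There are $R4^\ell$ bridges, so \eqref{eq:peel}--\eqref{eq:conflict} give
\begin{align}
D(Y_t)&\le q^2M^22^{7\ell/4}+\frac{q^5R4^\ell}{1-q}\nonumber\\
&=\calO\big(n^42^{-\ell/20}+\ell\,n^{10}2^{-\ell/10}\big)=\calO(\ell\,2^{-\ell/60}).
\end{align}
By Pinsker's inequality, the error probability tends to $\frac12$ uniformly over protocols. This proves Theorem \ref{thm:one}.

\subsection{Variations and Discussion}

{\bf Noisy feedback.} Adding a reverse link of the same bias to every link of $G_\ell$ leaves $\tau=5$. By Theorems \ref{thm:two} and \ref{thm:one}, it reduces $n^*$ from more than $\delta^{-1/60}$ to $\delta^{-o(1)}$.

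{\bf Information velocity.} The gap persists in long chains, even though the relays may then use pipelining.

\begin{cor}\label{cor:one}
As $\ell\to\infty$, we have $1/\EE[T]\to\frac15$ in $G_\ell$, whereas $v(G_\ell)\le(1+o(1))\delta^{1/60}$.
\end{cor}

\begin{proof}
In the erasure network, attempts to cross in five steps that start at different times are independent. Hence, $\EE[T]\le4+1/\PP(T=5)\to5$.

For the second claim, we use a recursion of the kind in \cite{RS,LS}. Let $n=\delta^{-1/60}$. By Theorem \ref{thm:one}, for any relay functions, any two transmissions of $s$ over $n$ steps give laws at $t$ within total variation distance $\alpha=o(1)$. Such a channel contracts mutual information by the factor $\alpha$ \cite[Thm.~1]{PW}.

Let $f(k,j)$ be the number of bits of information about $\Theta$ held at time $kn$ by the decoder of copy $j$, with $f(k,0)=1$. Condition on the history of the encoder of copy $j$, and on the noise in that copy, up to time $(k-1)n$. Applying the contraction to the next $n$ steps gives
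\begin{equation}
f(k,j)\le(1-\alpha)f(k-1,j-1)+\alpha f(k,j-1).
\end{equation}
Since $f(0,j)=0$ for $j\ge1$, induction gives $f(k,m)\le\PP({\rm Binomial}(m,1-\alpha)\le k)$. Hence, $v(G_\ell)\le1/((1-\alpha)n)$.
\end{proof}

\section{Conclusion}

First-passage percolation determines the time needed to relay a bit in every two-way network of BSCs up to a factor $N^{o(1)}$, and it can fail by a polynomial factor in one-way networks. These results do not give a closed form for the velocity of the line, which remains unknown. They also raise two questions:
\begin{itemize}
\item Can the factor $N^{o(1)}$ in Theorem \ref{thm:two} be replaced by a universal constant, as it can for a line of identical links?
\item For identical links of bias $\delta$, relaying along a shortest path \cite{LS} gives $n^*/\tau=\calO(\delta^{-2})$, while Theorem \ref{thm:one} shows that the ratio can be $\Omega(\delta^{-1/60})$. What is the worst-case exponent for one-way networks?
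\end{itemize}

\begin{thebibliography}{99}
\bibitem{LS} Y.~H. Ling and J.~Scarlett, ``Simple coding techniques for many-hop relaying,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{ES} W.~S. Evans and L.~J. Schulman, ``Signal propagation and noisy circuits,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}. Springer, 2017.
\bibitem{RS} S.~Rajagopalan and L.~Schulman, ``A coding theorem for distributed computation,'' in \emph{Proc. STOC}, 1994.
\bibitem{HPS} W.~Huleihel, Y.~Polyanskiy, and O.~Shayevitz, ``Relaying one bit across a tandem of binary-symmetric channels,'' in \emph{Proc. ISIT}, 2019.
\bibitem{Sca} J.~Scarlett, ``A multi-letter characterization of information velocity,'' arXiv:2612.28000, 2026.
\bibitem{DPK} E.~Domanovitz, T.~Philosof, and A.~Khina, ``The information velocity of packet-erasure links,'' in \emph{Proc. INFOCOM}, 2022.
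\bibitem{CW} K.-C. Chen and I-H. Wang, ``On the information velocity over a tandem of erasure channels,'' arXiv:2604.13588, 2026.
\bibitem{DKPK} E.~Domanovitz, A.~Khina, T.~Philosof, and Y.~Kochman, ``Information velocity of cascaded Gaussian channels with feedback,'' arXiv:2311.14223, 2023.
\bibitem{LS2} Y.~H. Ling and J.~Scarlett, ``Maxflow-based bounds for low-rate information propagation over noisy networks,'' arXiv:2304.02226, 2023.
\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman, ``Broadcasting on trees and the Ising model,'' \emph{Ann. Appl. Probab.}, vol.~10, 2000.
\bibitem{MMP} A.~Makur, E.~Mossel, and Y.~Polyanskiy, ``Broadcasting on random directed acyclic graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{FHK} O.~Feinerman, B.~Haeupler, and A.~Korman, ``Breathe before speaking: Efficient information dissemination despite noisy, limited and anonymous communication,'' in \emph{Proc. PODC}, 2014.
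\bibitem{BPP} I.~Benjamini, R.~Pemantle, and Y.~Peres, ``Unpredictable paths and percolation,'' \emph{Ann. Probab.}, vol.~26, 1998.
\bibitem{AMMSS} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly, and N.~Srivastava, ``Group synchronization on grids,'' \emph{Math. Stat. Learn.}, vol.~1, 2018.
\bibitem{AP} B.~Awerbuch and D.~Peleg, ``Sparse partitions,'' in \emph{Proc. FOCS}, 1990.
\bibitem{ST} D.~D. Sleator and R.~E. Tarjan, ``A data structure for dynamic trees,'' \emph{J. Comput. Syst. Sci.}, vol.~26, 1983.
\bibitem{KVV} R.~Kannan, S.~Vempala, and A.~Vetta, ``On clusterings: Good, bad and spectral,'' \emph{J. ACM}, vol.~51, 2004.
\bibitem{CJL} D.~Conlon, O.~Janzer, and J.~Lee, ``More on the extremal number of subdivisions,'' \emph{Combinatorica}, vol.~41, 2021.
\bibitem{CHKM} K.~Censor-Hillel, B.~Haeupler, J.~Kelner, and P.~Maymounkov, ``Global computation in a poorly connected world: Fast rumor spreading with no dependence on conductance,'' in \emph{Proc. STOC}, 2012.
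\bibitem{HHLRS} B.~Haeupler, D.~E. Hershkowitz, J.~Li, A.~Roeyskoe, and T.~Saranurak, ``Low-step multi-commodity flow emulators,'' arXiv:2406.14384, 2024.
\bibitem{NW} N.~Nisan and A.~Wigderson, ``Hardness vs randomness,'' \emph{J. Comput. Syst. Sci.}, vol.~49, 1994.
\bibitem{DJW} J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright, ``Local privacy and statistical minimax rates,'' in \emph{Proc. FOCS}, 2013.
\end{thebibliography}

\end{document}
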